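\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{rmk}{Remark}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Seq}{\operatorname{Seq}}
\newcommand{\cf}{\operatorname{cf}}

\title{ARROWING THE TRANSITIVE TREE\\ BY PRESSING DOWN}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shelah and Milner found, for each infinite cardinal $\lambda$, a graph on $\kappa=(2^\lambda)^+$ vertices in which every edge colouring with $\lambda$ colours leaves a monochromatic induced copy of the transitive $\kappa$-tree. We give a short proof of their theorem with a different graph. It uses neither club guessing nor games, and needs nothing beyond the pressing down lemma.
\end{abstract}

\section{Introduction}

An \emph{induced copy} of a graph $H$ in a graph $G$ is the image of $H$ under a one-to-one map which preserves both adjacency and non-adjacency. For a cardinal $\lambda$, we write
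\begin{equation}
G\rightarrow (H)^2_\lambda \label{arrow}
\end{equation}
if, however the edges of $G$ are coloured with $\lambda$ colours, some induced copy of $H$ is monochromatic. The statement that for all $H$ and $\lambda$ some $G$ satisfies (\ref{arrow}) can consistently fail (Hajnal and Komj\'ath \cite{HK}) and can consistently hold (Shelah \cite{Sh289}). So one looks for particular graphs $H$ for which $G$ can be found in ZFC, and tries to keep $G$ small.

R\"odl and Voigt \cite{RV} treated the $\kappa$-regular tree $\T_\kappa$. For infinite $\lambda$, they obtained a graph $G$ of size $\kappa$ with $G\rightarrow(\T_\kappa)^2_\lambda$ whenever $\cf(\kappa)\rightarrow(\omega)^3_\lambda$, and conjectured that $\kappa=(2^\lambda)^+$ is enough (see also \cite{KM}). Shelah and Milner \cite{SM} proved the variant of this conjecture in which each node of the tree is joined to all of its descendants. It is this variant that concerns us. Their proof, the only earlier one that we know, builds the graph from a club guessing sequence which has been partitioned into two guessing parts \cite{Sh572}. It then uses the determinacy of a family of games, and an analysis of the types of vertices over small sets, to obtain a winning strategy. The tree is assembled by interleaving $\kappa$ plays of this strategy.

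In the proof below we attach \emph{arbitrary} cofinal sequences to ordinals of cofinality $\lambda^+$, and let adjacency depend only on the first place at which two sequences differ. A single non-edge then guarantees that there are no edges at all between two whole sets of vertices. Consequently nothing has to be guessed, and different branches of the tree can be built independently of one another.

From \cite{SM} we keep the use of ordinals of cofinality $\lambda^+$, and the plan of first selecting a colour by merging $\lambda$ counterexamples and then growing the tree. The other ingredients also have a history. Cofinal sequences are compared at their first difference in Baumgartner's order types \cite{B}. Our large sets are modelled on the use of ideals and pressing down in extensions of the Erd\H{o}s--Rado theorem \cite{T,BHT,Br}, and $(*)$ below is the usual argument for closure under diagonal unions. Separating $\lambda^+$ points by $\lambda$ sets is a device going back to Ulam \cite{U}; compare its role in partitioning club guessing \cite{Sh572}, \cite[Theorem D]{IR}.

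\section{Preliminaries}

For sequences $s,t$, the notation $s\lhd t$ means that $t$ properly extends $s$, and $t|\sigma$ is the initial segment of $t$ of length $\sigma$. The vertices of the \emph{transitive $\kappa$-tree} $\T(\kappa)$ are the finite increasing sequences of ordinals below $\kappa$, and its edges are the pairs $\{s,t\}$ with $s\lhd t$.

\begin{theorem}[Shelah and Milner]\label{main}
If $\lambda$ is an infinite cardinal and $\kappa=(2^\lambda)^+$, then $G\rightarrow(\T(\kappa))^2_\lambda$ for some graph $G$ with $\kappa$ vertices.
\end{theorem}

\begin{rmk}
We use only that $\kappa$ is regular and that $|\beta|^\lambda<\kappa$ for all $\beta<\kappa$, which implies $\lambda^+\leq 2^\lambda<\kappa$. So the proof also covers the more general form of the theorem noted in \cite{SM}.
\end{rmk}

A function $f$ from ordinals to ordinals is \emph{regressive} if $f(\delta)<\delta$ throughout its domain. The pressing down lemma \cite{F} says that a regressive function on a stationary subset of $\kappa$ is constant on a stationary set.

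We shall want to press down on short sequences, so we first code them by ordinals. Let $\Seq(\beta)$ be the set of sequences of length less than $\lambda^+$ with terms in $\beta$. Then $|\Seq(\beta)|<\kappa$ for $\beta<\kappa$, and $\Seq(\delta)=\bigcup_{\beta<\delta}\Seq(\beta)$ when $\cf(\delta)>\lambda$. Hence there is a one-to-one map $\pi:\Seq(\kappa)\to\kappa$, and the set
\[
S=\{\delta<\kappa:\ \cf(\delta)=\lambda^+\text{ and }\pi(t)<\delta\text{ for all }t\in\Seq(\delta)\}
\]
is stationary. Indeed, the ordinals closed under $\beta\mapsto\sup\pi[\Seq(\beta)]$ form a club in $\kappa$, and $S$ contains all its points of cofinality $\lambda^+$.

\medskip
We now define the graph. For each $\delta\in S$ choose any function $x_\delta:\lambda^+\to\delta$ with range cofinal in $\delta$. These functions are distinct, so for $\gamma\neq\delta$ in $S$ we may put
\[
\Delta(\gamma,\delta)=\min\{\sigma<\lambda^+:x_\gamma(\sigma)\neq x_\delta(\sigma)\}.
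\]
Choose also distinct sets $r_\sigma\subseteq\lambda$ $(\sigma<\lambda^+)$. For $\xi<\lambda$, let $G_\xi$ be the graph on $S$ in which
\[
\{\gamma,\delta\}\text{ is an edge}\iff \xi\in r_{\Delta(\gamma,\delta)}.
\]
The graph $G$ is the disjoint union of the $G_\xi$ $(\xi<\lambda)$. It has $\kappa$ vertices.

\section{Finding a copy of $\T(\kappa)$}

Fix a colouring of the edges of $G$, that is, of the edges of each $G_\xi$, with colours from $\lambda$.

A \emph{fan of level $\sigma$} is a set $F\subseteq S$ of size $\kappa$ such that $\Delta(\gamma,\delta)=\sigma$ for all distinct $\gamma,\delta\in F$. In $G_\xi$, such a fan is complete if $\xi\in r_\sigma$ and independent otherwise. For $\xi,\zeta<\lambda$, call a set $A\subseteq S$
\begin{itemize}
\item \emph{$(\xi,\zeta)$-rich} if it contains both an edge of $G_\xi$ of colour $\zeta$ and a fan which is independent in $G_\xi$;
\item \emph{$(\xi,\zeta)$-large} if every regressive function on $A$ is constant on some $(\xi,\zeta)$-rich subset of $A$.
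\end{itemize}
Theorem~\ref{main} is an immediate consequence of the next two statements.

\medskip
\noindent\textbf{Fact A.} There are $\xi,\zeta<\lambda$ such that $S$ is $(\xi,\zeta)$-large.

\medskip
\noindent\textbf{Fact B.} If $S$ is $(\xi,\zeta)$-large, then $\T(\kappa)$ has an induced copy of colour $\zeta$ in $G_\xi$.

\begin{proof}[Proof of Fact B]
We work in $G_\xi$ and drop the prefix $(\xi,\zeta)$. We begin with an observation.
\begin{quote}
$(*)$ \emph{Let $A$ be large, let $I\subseteq\kappa$, and let $X_\alpha\subseteq A\setminus(\alpha+1)$ for $\alpha\in I$. Then there is a rich $R\subseteq A$ such that every $X_\alpha$ which meets $R$ is large.}
\end{quote}
Let $J$ be the set of $\alpha\in I$ for which $X_\alpha$ is not large. For $\alpha\in J$, take a regressive function $f_\alpha$ on $X_\alpha$ which is constant on no rich set. For $\delta\in A$, put $f(\delta)=\pi(\langle\alpha,f_\alpha(\delta)\rangle)$, where $\alpha\in J$ is least with $\delta\in X_\alpha$; if there is no such $\alpha$, put $f(\delta)=\pi(\langle\,\rangle)$. By the definition of $S$, the function $f$ is regressive, so it is constant on a rich $R\subseteq A$. Its value there cannot have the form $\pi(\langle\alpha,\beta\rangle)$, since $f_\alpha$ would then be constant on $R$. So $R$ misses $X_\alpha$ for every $\alpha\in J$, which proves $(*)$.

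\medskip
We apply $(*)$ twice, once for each half of the definition of a rich set. For $\alpha\in S$, let $N(\alpha)$ be the set of those $\delta>\alpha$ which are joined to $\alpha$ by an edge of colour $\zeta$.
\begin{quote}
(a) \emph{If $A$ is large, then $A\cap N(\alpha)$ is large for some $\alpha\in A$.}
\end{quote}
Use $(*)$ with $X_\alpha=A\cap N(\alpha)$ for $\alpha\in A$. The resulting set $R$ contains an edge $\{\alpha,\delta\}$ of colour $\zeta$, say with $\alpha<\delta$. Then $\delta\in X_\alpha\cap R$, so $X_\alpha$ is large.
\begin{quote}
(b) \emph{A large set $A$ has $\kappa$ pairwise disjoint large subsets with no edge between any two of them.}
\end{quote}
Use $(*)$ with $X_{\pi(t)}=\{\delta\in A:t\lhd x_\delta\}$ for $t\in\Seq(\kappa)$. This is allowed because $t\lhd x_\delta$ implies $\pi(t)<\delta$. The resulting set $R$ contains an independent fan $F$, of level $\sigma$ say, so that $\xi\notin r_\sigma$. For each $\beta\in F$, the set
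\[
\{\delta\in A:\ x_\beta|(\sigma+1)\lhd x_\delta\}
\]
contains the point $\beta$ of $R$, and is therefore large. If $\gamma$ and $\delta$ come from the sets belonging to two different members of $F$, then $x_\gamma$ and $x_\delta$ first differ at $\sigma$. Thus $\gamma$ and $\delta$ are distinct and non-adjacent, and (b) follows.

\medskip
Now we choose a large set $A_s$ and a point $v_s\in A_s$ for each vertex $s$ of $\T(\kappa)$, by recursion on the length of $s$. Start with $A_{\langle\,\rangle}=S$. Given $A_s$, use (a) to pick $v_s\in A_s$ with $A_s\cap N(v_s)$ large. Apply (b) to $A_s\cap N(v_s)$, and index the $\kappa$ sets so obtained as $A_t$, where $t$ runs through the immediate successors of $s$.

If $s\lhd t$, then $v_t\in A_t\subseteq N(v_s)$, so $\{v_s,v_t\}$ is an edge of colour $\zeta$. If $s$ and $t$ are incomparable, then their longest common initial segment has distinct immediate successors $s',t'$ with $v_s\in A_{s'}$ and $v_t\in A_{t'}$, so $v_s$ and $v_t$ are distinct and non-adjacent. Hence $s\mapsto v_s$ gives the required copy.
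\end{proof}

\begin{proof}[Proof of Fact A]
We first check that \emph{every $A\subseteq S$ of size $\kappa$ contains a fan}. Since $A$ is unbounded in $\kappa$, each $x_\delta$ is cofinal in $\delta$, and $\lambda^+<\cf(\kappa)$, there is a least $\sigma<\lambda^+$ for which $\{x_\delta(\sigma):\delta\in A\}$ is unbounded in $\kappa$. By the minimality of $\sigma$, the sequences $x_\delta|\sigma$ $(\delta\in A)$ all lie in $\Seq(\beta)$ for a single $\beta<\kappa$, so there are fewer than $\kappa$ of them. Take $\kappa$ members of $A$ with distinct values of $x_\delta(\sigma)$. Then $\kappa$ of these have the same $x_\delta|\sigma$, and they form a fan.

Suppose that Fact A fails. For each pair $\xi,\zeta<\lambda$, choose a regressive function $f_{\xi,\zeta}$ on $S$ which is constant on no $(\xi,\zeta)$-rich set. With the pairs listed in order type $\lambda$, the function
\[
\delta\mapsto\pi(\langle f_{\xi,\zeta}(\delta):\xi,\zeta<\lambda\rangle)
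\]
is regressive on $S$. So there is a stationary $A\subseteq S$ on which all the $f_{\xi,\zeta}$ are constant.

Take a fan in $A$, of level $\sigma$ say. Pressing down on $\delta\mapsto\pi(x_\delta|(\sigma+1))$ gives a stationary subset of $A$ on which $x_\delta|(\sigma+1)$ is constant. This subset contains a second fan, necessarily of some level $\tau>\sigma$. Choose $\xi$ belonging to exactly one of $r_\sigma$ and $r_\tau$. In $G_\xi$, one of the two fans is complete and the other is independent. Let $\zeta$ be the colour of any edge of the complete one. Then $A$ is $(\xi,\zeta)$-rich and $f_{\xi,\zeta}$ is constant on $A$, a contradiction.
\end{proof}

\end{document}
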